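# Over-diffusive prices in 1+1$d$ markets with constant rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the deposition–evaporation model of limit order markets of Challet and Stinchcombe, in continuous time, on the infinite lattice and for arbitrary rates. We prove that the stationary spread and returns have power-law tails with a common exponent $\kappa$, which takes every positive value as the feedback of the spread on the deposition width is varied. The price converges to a Brownian motion if $\kappa\ge2$, and to a Lévy flight with Hurst exponent $1/\kappa$ if $\kappa<2$. Every Hurst exponent between $1/2$ and $1$ is thus obtained with constant rates, Gaussian deposition and no strategy.

## 1. Introduction

A limit order book can be viewed as a one-dimensional gas of two species of particles, bids and asks, which annihilate on contact. Physicists have long asked which features of prices follow from these mechanics alone. A standard test is the Hurst exponent $H$, defined by the growth $\langle|r_t|\rangle\propto t^H$ of the return over a time $t$.

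The first particle models [1,2] are under-diffusive, with $H=1/4$. Challet and Stinchcombe [3] added two ingredients seen in market data: orders evaporate, and they are deposited over a width $Kg+C$, where $g$ is the gap (the bid-ask spread). Their simulations showed power tails and a crossover to $H=1/2$, which they attributed to evaporation. They left open whether a non-strategic particle model can be over-diffusive, and suggested that this may need non-constant rates.

Over-diffusion has since been obtained from diffusing orders with a trend rule [4], from time-dependent rates [5,6], and from long-range correlated order flow [7]. In [4] evaporation restores $H=1/2$, and [6] describes this as the general behaviour at fixed rates. A recent solvable model derives power-law returns from power-law metaorder sizes [8]. The ergodic theorems of [9,10] concern books with a finite window of prices, and give Brownian limits.

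Feedback on the deposition width is less well understood. It was noted in [5] that it gives similar fat tails to the gap and to the returns. Slanina [11] found numerically a variable tail exponent and an instability in a model with volatility feedback. The closest rigorous work is that of Blanchet and Chen [12], who obtain multiplicative jumps of the spread in a limit where the book equilibrates between trades.

Here, we treat the whole book of [3], with no separation of time scales. We identify its tail exponent and the scaling limit of its price. Evaporation turns out to give ordinary diffusion only in part of the parameter space, and the over-diffusion sought in [3] is present in the model itself.

The power tails come from Kesten's multiplicative mechanism [13], which we use through Goldie's theorems [14]. The main difficulty is to show that this mechanism applies to a book with an unbounded number of orders at unbounded distances. This is done in section 3.

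## 2. Definition of the model

### 2.1 Rules

A book $x$ is a finite collection of bids and asks on $\mathbb Z$, with at least one of each type, whose best bid $b$ lies below its best ask $a$. Orders may share a site, and then have a fixed priority. We write $g=a-b$ for the gap, $m=(a+b)/2$ for the price, $n$ for the number of orders, and $L$ for the distance from the lowest bid to the highest ask. Positions are read as log-prices, so the return is $r_t=m_t-m_0$.

The parameters are $\delta,\eta,K>0$ and $C\ge0$. The book $X_t$ evolves as follows.

- **Deposition.** Asks are proposed at rate $\delta$ at $a+[(Kg+C)Z]$, and bids at rate $\delta$ at $b-[(Kg+C)Z]$. Here $Z$ is a fresh standard Gaussian variable and $[\cdot]$ is the nearest integer. A proposal that reaches or passes the best opposite order annihilates that order. Any other proposal is deposited.
- **Evaporation.** Each order disappears at rate $\eta$.

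These are the rules of [3], with probabilities per time step replaced by rates. That paper does not say what happens when a side becomes empty, in which case $g$ is undefined. We therefore ignore any event that would remove the last order of a side. Section 6.4 discusses this convention.

### 2.2 The scale-free book

The *scale-free book* obeys the same rules on $\mathbb R$, with $C=0$ and no rounding. Its dynamics commutes with translations and dilations.

In either book, let $\tau$ be the first time at which $n$ falls from 3 to 2. A *cycle* is the evolution of a two-order book up to $\tau$. For a scale-free cycle starting with gap 1, let $M$ be the final gap and $U$ the price change. Define
$$\phi(s)=EM^s,\qquad \lambda=E\ln M,\qquad \kappa=\sup\{s\ge0:\phi(s)\le1\}.\tag{1}$$
These depend only on $K$ and $\delta/\eta$.

### 2.3 Results

**Theorem 1.** *Fix $\delta,\eta>0$. The exponent $\kappa$ is a finite, continuous function of $K$. It is positive if and only if $\lambda<0$, and then $\phi(\kappa)=1$. It is of order $1/K$ as $K\to0$, whereas $\lambda>0$ for all large $K$. Whatever the rates, $\kappa<2$ for $K\ge2$ and $\kappa<1$ for $K\ge5$.*

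**Theorem 2.** *Consider the lattice book with any $C\ge0$. If $\lambda<0$, the book seen from its best bid has a unique stationary state, in which the following hold with positive finite constants.*

*(i) As $y\to\infty$, $P(g>y)\sim cy^{-\kappa}$, and $P(|r_t|>y)\sim c_ty^{-\kappa}$ for each $t>0$.*

*(ii) Let*
$$D_t=t^{1/2}\ \ (\kappa>2),\qquad D_t=(t\ln t)^{1/2}\ \ (\kappa=2),\qquad D_t=t^{1/\kappa}\ \ (\kappa<2).$$
*As $t\to\infty$, the finite-dimensional laws of $(r_{ut}/D_t)_{u\ge0}$ converge to those of a non-degenerate process. It is a Brownian motion if $\kappa\ge2$, and a symmetric $\kappa$-stable Lévy process if $\kappa<2$. Moreover $\langle|r_t|^q\rangle\sim c_qD_t^q$ for $0<q<\min(\kappa,2)$.*

*If $\lambda>0$, then from any initial book $t^{-1}\ln g_t\to\lambda/E\tau$ almost surely, where $E\tau$ is the mean duration of a scale-free cycle.*

The intermediate value theorem then answers the question of [3].

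**Corollary.** *For all $\delta,\eta>0$, $C\ge0$ and $H\in(1/2,1)$, there is $K<5$ for which the book is stationary and $\langle|r_t|\rangle\sim ct^H$. The values of $K$ with $1<\kappa<2$ form a non-empty open set, so over-diffusion needs no fine tuning.*

## 3. Properties of cycles

We write $E_x$ for the expectation starting from $x$, and $E_g$ when $x$ is a two-order book with gap $g$. The generator is $\Omega$, the semigroup is $P_t$, and
$$Q_tF(x)=E_x[F(X_t);\,t<\tau].$$
The letter $c$ denotes positive constants, and $\lesssim$ means $\le$ up to such a constant. Constants may depend on the parameters and on the exponents under discussion, but not on the initial book.

### 3.1 Number of orders and extent of the book

This subsection applies to both books. The number $n$ increases at rate at most $2\delta$ and decreases at rate at least $\eta(n-2)$. Define an increasing weight $w(n)$ by $w(2)=1$ and by its increments $v_n=w(n)-w(n-1)$:
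$$v_3=1,\qquad v_{n+1}=v_n\min\{2,\ \eta(n-2)/4\delta\}.$$
Both $v_n$ and $w(n)$ are of order $2^n$. Hence, for $n\ge3$ and some $c_0>0$,
$$\Omega w\le2\delta v_{n+1}-\eta(n-2)v_n\le-\tfrac{\eta}{2}(n-2)v_n\le-c_0nw.\tag{2}$$
A two-order book is left at a rate between $\delta$ and $2\delta$. It follows that
$$Q_tw\lesssim e^{-ct}w,\qquad P_tw\lesssim w,\tag{3}$$
with constants depending only on $\delta$ and $\eta$.

Thus the duration of a cycle has an exponential tail, uniformly in $g$, $K$ and $C$. So does its number $\nu$ of proposals, since these arrive as a Poisson process. For $F\ge0$, the Cauchy–Schwarz inequality gives
$$E\prod_{i\le\nu}F(Z_i)\le\sum_k\big(EF(Z)^2\big)^{k/2}P(\nu=k)^{1/2}.\tag{4}$$
This is uniformly bounded whenever $EF(Z)^2\le1+\epsilon_0$, where $\epsilon_0>0$ depends only on $\delta$ and $\eta$.

Put $\xi=1+(K+C)|Z|$. A deposition increases $L$ by at most $\xi g$, and a removal does not increase it. For $s\ge0$, let
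$$V=L^sw(n).$$
We have $E(1+\xi y)^s-1\lesssim y$ for $0\le y\le1$, and $\omega=\sup_n w(n+1)/w(n)$ is finite. So (2) gives $\Omega V\le(c_1g/L-c_0n)V$ for $n\ge3$.

Call the *core* the set of books with $n=2$ or $c_1g/L>c_0(n-1)$. In the core, $n\le n_0$ and $g\ge\epsilon L$ for some constants $n_0$ and $\epsilon>0$. Furthermore,
$$\Omega V\le cV\ \text{ everywhere},\qquad\Omega V\le-c_0V\ \text{ outside the core}.\tag{5}$$
We also have the pathwise bound $V(X_T)\le\Gamma_TV(X_0)$, where $\Gamma_T$ is the product of $\omega(1+\xi_i)^s$ over the proposals in $[0,T]$. Its mean is finite.

**Lemma 1.** *Let $F>0$ satisfy (5) in place of $V$, and let $h=\int_0^\infty Q_tF\,dt$. Suppose that for some $T$ we have, on the core, a decomposition $Q_T=Q'+Q''$ into non-negative kernels with $Q'F\le F/2$ and $Q''h\lesssim F$. Then $h\lesssim F$ and $Q_tF\lesssim e^{-ct}F$ for all books.*

*Proof.* Let $h_t=\int_0^tQ_{t'}F\,dt'$. Let $u_t$ be the supremum of $h_t/F$ over all books, and $\hat u_t$ its supremum over the core. Both are finite by (5).

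Until the book enters the core, $F(X_t)+c_0\int_0^tF(X_{t'})dt'$ is a supermartingale. Hence $u_t\le1/c_0+\hat u_t$. On the core, $h_t\le h_T+Q'h_t+Q''h$, so $\hat u_t\le c+u_t/2$. Therefore $u_t$ is bounded by a constant $u$, and $h\le uF$.

Finally, $\partial_tQ_th=-Q_tF\le-Q_th/u$. This gives $Q_{t+1}F\lesssim\int_t^{t+1}Q_{t'}F\,dt'\le Q_th\le ue^{-t/u}F$. ∎

### 3.2 Comparison of the two books

Let $\Pi_T$ be the product of
$$\zeta_i=\frac{2\xi_i}{\min(1,|1+KZ_i|)}$$
over the proposals in $[0,T]$. The scale-free gap can decrease only by a deposition inside it, which multiplies it by $1+KZ$. Therefore, up to time $T$,
$$\text{the scale-free gap is at least }g_0/\Pi_T,\text{ and all orders lie in an interval of length }L_0\Pi_T.\tag{6}$$

We couple the two books by giving them the same proposals (time, side and $Z$) and the same evaporation clocks, attached to the ranks of the orders on each side.

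**Lemma 2.** *Start both books from the same configuration, with gap $g>8$. If $\Pi_T\le g^{1/3}$, then up to time $T$ they have the same numbers of bids and asks, and orders of equal rank are at most $\Pi_T$ apart.*

*Proof.* We argue by induction over the events. Let $e$ be the largest distance between orders of equal rank. Removing the same rank from both books does not increase $e$. Two simultaneous proposals are at most
$$e'=e+(2Ke+C)|Z|+\tfrac12$$
apart, and $e'+1\le2\xi(e+1)$. Inserting them in the two sorted lists keeps equal ranks within $e'$. Thus $e'\le\Pi_T$ as long as the books agree on which proposals annihilate.

The scale-free proposal is at distance at least $g/\Pi_T>2\Pi_T$ from the best opposite order. The two books therefore agree at this event too. ∎

Write $\Pi$ for $\Pi_\tau$ in a scale-free cycle. Since $E\zeta^\gamma<\infty$ for $0<\gamma<1$, (4) shows that $\Pi$ has a finite moment of some positive order. Also $1/\Pi\le M\le\Pi$, so $\lambda$ is finite.

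### 3.3 Loss of memory

A cycle contains an unbounded number of depositions, so $\phi$ could in principle jump from a value below 1 to infinity. The equation $\phi(\kappa)=1$ would then have no positive solution. The next proposition excludes this. The main observation is that an order lying behind a surviving order has no influence on the gap, but still evaporates at rate $\eta$.

**Proposition 3.** *There is $s>0$ such that $\phi(s)>1$ and, for the scale-free book, $Q_tV\lesssim e^{-ct}V$.*

*Proof.* By submultiplicativity, the limit
$$\rho(s)=\lim_{t\to\infty}t^{-1}\ln\sup_x\frac{Q_tV(x)}{V(x)}$$
exists. It is finite, by (5) and because a two-order book stays unchanged with probability at least $e^{-2\delta t}$. It is convex by Hölder's inequality, and $\rho(0)<0$ by (3).

If $\rho$ is always negative, any large $s$ will do, since $P(M>1)>0$. Otherwise, let $s>0$ be its first zero. By Fatou's lemma it suffices to show that $\phi(s)>1$, and then to decrease $s$ slightly. We assume $\phi(s)\le1$ and deduce $\rho(s)<0$, a contradiction.

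*Step 1: growth over many cycles.* Put $\beta=\eta/2$. Since $\rho(s)=0$,
$$E_x\int_0^\tau e^{-\beta t}V(X_t)\,dt\lesssim V(x).$$
A three-order book loses an order at a bounded rate, so also $E_x[e^{-\beta\tau}g_\tau^s]\lesssim V(x)$. Each later cycle multiplies this discounted moment by $E[e^{-\beta\tau}M^s]<1$. Summing over cycles gives $\int_0^\infty e^{-\beta t}P_tV\,dt\lesssim V$. By (5), $P_TV\lesssim\int_{T-1}^TP_tV\,dt$. Hence
$$P_TV\lesssim e^{\eta T/2}V.$$

*Step 2: old orders.* Call *old* the orders present at time 0. In this step we attach the evaporation clocks to the orders themselves. Take two old orders $i,j$ on the same side, with $i$ ahead of $j$. Let $X^-$ be the book started without $j$ and driven by the same proposals and clocks.

Suppose that $i$ and $j$ both survive in $X$ until $T$. Then $X^-$ equals $X$ minus $j$ up to that time. Indeed, the best prices agree while $i$ is present. The rules could act differently only on an attempt to remove $i$ when it is alone on its side in $X^-$, and such an attempt would remove $i$ from $X$.

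On this event, therefore, $V(X_T)\lesssim V(X_T^-)+L_0^sw(n_T^-)$. Moreover $j$ is never alone, so its clock has not rung. That clock is independent of $X^-$. By Step 1 and (3),
$$E_x[V(X_T);\ i,j\text{ survive}]\lesssim e^{-\eta T}e^{\eta T/2}V(x).$$
Let $\mathcal O$ be the event that two old orders of one side survive until $T$. A core book has at most $n_0^2$ pairs of orders. We can thus fix $T$ so that $E_x[V(X_T);\mathcal O]\le V(x)/4$ on the core.

Next fix $\Lambda$ with $E[\Gamma_T;\Pi_T>\Lambda]\le1/4$. Let $Q'$ be the part of $Q_T$ coming from $\mathcal O\cup\{\Pi_T>\Lambda\}$, and $Q''$ the rest. Then $Q'V\le V/2$ on the core.

*Step 3: integrability of $h=\int_0^\infty Q_tV\,dt$.* From a core book, with probability bounded below, $\tau\le1$ and the gap does not decrease before $\tau$. It is enough that orders evaporate with no proposal, after one deposition with $Z>0$ if $n=2$. So $V(x)\lesssim E_x[g_\tau^s;\tau\le1]$ on the core. Starting from two orders with gap 1, the Markov property gives
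$$E\int_0^\tau (V1_{\rm core})(X_t)\,dt\lesssim\int_0^\infty E[M^s;\,t<\tau\le t+1]\,dt\le\phi(s).$$
By (5), $\Omega V\le-c_0V+cV1_{\rm core}$. Dynkin's formula now shows that $h$ is finite on two-order books, where it equals $cg^s$ by scaling.

Let $\mathcal B_R$ be the set of books with at most $R$ orders, all in $[-R,R]$, equipped with the Lebesgue measure on the positions. Any such book can be built from its two outermost orders by depositing the others inside the gap, from the outside inwards. At each stage, the next event is a proposal on the required side with probability at least $\delta/(2\delta+\eta R)$. Its density on the gap is at least $e^{-1/(2K^2)}/(2RK\sqrt{2\pi})$.

By the strong Markov property, the integral of $h$ over the inner orders is therefore at most a constant times the value of $h$ on the outer pair. Integrating over that pair gives
$$\int_{\mathcal B_R}h<\infty\quad\text{for every }R.$$

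*Step 4: new orders.* It remains to bound $Q''h(x)$ for $x$ in the core. By scaling, take $L_0=1$. On the event that defines $Q''$:

- there are at most $\log_2\Lambda$ proposals;
- by (6), the gap stays above $\epsilon/\Lambda$ and all orders stay in an interval of length $\Lambda$;
- at most one old order survives on each side.

Split the event according to the labels and sides of the survivors. The number of cases is bounded. As long as the gap is above $\epsilon/\Lambda$, each proposed position has a conditional density of at most $\Lambda/(K\epsilon)$. In each case, therefore, the new survivors have a bounded joint density on a bounded set.

Choose a surviving bid and a surviving ask, taking the old ones when they exist, and fix their positions. Their distance lies in $[\epsilon/\Lambda,\Lambda]$. All other survivors are new, and we integrate $h$ over their positions.

Apply the affine map that sends the chosen pair to an arbitrary point of $[0,1]\times[2,3]$. Its dilation factor is bounded above and below, and $h$ is translation invariant and homogeneous. The integral thus changes by a bounded factor. Averaging over the point of $[0,1]\times[2,3]$ bounds it by $c\int_{\mathcal B_R}h$, with $c$ and $R$ independent of $x$. If a chosen order is new, we finally integrate this bound over its bounded range.

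Hence $Q''h\lesssim V$ on the core, and Lemma 1 gives $\rho(s)<0$. ∎

### 3.4 Moments on the lattice

For a lattice cycle starting with gap $g$, let $G$ be the final gap and $\Delta$ the price change. The coupled scale-free cycle gives $gM$ and $gU$. Put
$$d=|G-gM|+|\Delta-gU|,\qquad z=G+|\Delta|+gM+g|U|.$$
In either book, let $\bar L$ be the length of the smallest interval containing all the orders present during the cycle. It bounds both the final gap and the absolute price change.

**Proposition 4.** *There is $s_1>0$ with $1<\phi(s_1)<\infty$ such that, in both books,*
$$E_g[(1+\tau)\bar L^{s_1}]\lesssim g^{s_1}.\tag{7}$$
*For $0<\vartheta\le q<s_1$, there is $\gamma\in(0,q)$ such that*
$$E_g[d^\vartheta z^{q-\vartheta}]\lesssim g^{q-\gamma}.\tag{8}$$

*Proof.* Take $s$ from Proposition 3. Choose $T$ so that $Q_TV\le V/4$ for the scale-free book and $Q_Tw\le w/4$ for the lattice book. For a lattice book with $g>8$, Lemma 2 and (6) give
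$$Q_TV\le\Big(\tfrac14(1+2g^{-1/3})^s+E[\Gamma_T;\Pi_T>g^{1/3}]\Big)V.$$
The bracket is below $1/2$ for large $g$. The remaining core books have bounded $L$. So $Q_TV\le V/2+Rw$ on the core, for some $R$.

Lemma 1 now applies to $F=V+4Rw$, with $Q''=0$. On the lattice $L\ge1$, so $F\lesssim V$. Thus in both books $E_g\int_0^\tau L_t^s\,dt\lesssim g^s$. Summing the upward jumps of $L^s$ gives
$$E_g\sup_{t\le\tau}L_t^s\le g^s+2\delta\,E(1+\xi)^s\,E_g\!\int_0^\tau L_t^s\,dt\lesssim g^s.$$
In particular $\phi$ is finite and continuous on $[0,s]$, and we can choose $s_1<s$ with $\phi(s_1)>1$. Since $\bar L\le(1+\nu)\sup_{t\le\tau}L_t$, Hölder's inequality proves (7).

For (8) we may take $g>8$. On $\{\Pi\le g^{1/3}\}$, Lemma 2 gives $d\le3g^{1/3}$, so this event contributes $O(g^{q-2\vartheta/3})$. On its complement we use $d\le z$ and Hölder's inequality. The contribution is $O(g^qP(\Pi>g^{1/3})^{1-q/s_1})$, and this probability decays as a power of $g$. ∎

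## 4. Dependence on the feedback

We now prove Theorem 1. The function $\phi$ is strictly convex on $[0,s_1]$, with $\phi(0)=1$, $\phi'(0)=\lambda$ and $\phi(s_1)>1$. Hence $\kappa=0$ if $\lambda\ge0$. If $\lambda<0$, then $\kappa<s_1$ is the unique positive root of $\phi=1$.

### 4.1 Continuity

In the scale-free book, replacing $K$ by $K'$ amounts to giving $Z$ the standard deviation $K'/K$. Thus
$$\phi_{K'}(s)=E\Big[M^s\prod_{i\le\nu}F(Z_i)\Big],$$
where $F$ is the ratio of the two Gaussian densities. As $K'\to K$, the product tends to 1, and by (4) any fixed moment of it stays bounded. So $\phi_{K'}(s)\to\phi_K(s)$ for $s<s_1$. Since $\phi_K<1$ on $(0,\kappa)$ and $\phi_K>1$ on $(\kappa,s_1)$, the exponent is continuous.

### 4.2 Strong feedback

In the rest of this section, constants do not depend on $K$. Let $p=P(Z\le-1/K)<1/2$ be the probability that a proposal crosses the gap.

The first deposition of a cycle has $Z$ conditioned on $Z>-1/K$. The book then changes at total rate $2\delta(1-p)+\delta p+2\eta$. If $Z>0$, the older order on the side of the deposition is removed at rate $\delta p+\eta$, and this ends the cycle with $M=1+KZ$. Therefore, for $F\ge0$,
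$$EF(M)\ge\frac{\hat p}{1-p}\,E[F(1+KZ);Z>0],\tag{9}$$
where
$$\hat p=\frac{\delta p+\eta}{\delta(2-p)+2\eta}\ge\max\Big\{\frac p{2-p},\ \frac\eta{2\delta+2\eta}\Big\}.$$

For $K\ge2$ we have $p>0.3$, and
$$\phi(2)\ge\frac{p}{(1-p)(2-p)}\Big(\frac12+\frac{2K}{\sqrt{2\pi}}+\frac{K^2}2\Big)>0.252\times4.09>1.$$
For $K\ge5$ we have $p>0.42$, and
$$\phi(1)\ge\frac{p}{(1-p)(2-p)}\Big(\frac12+\frac K{\sqrt{2\pi}}\Big)>0.458\times2.49>1.$$
These give $\kappa<2$ and $\kappa<1$ respectively.

Equation (9) also gives $P(M\ge1+K)\ge c$. Only depositions inside the gap decrease it, so Wald's identity bounds the negative part of $\ln M$:
$$E(\ln M)^-\le E\nu\;E\big[|\ln(1+KZ)|;-1/K<Z<0\big]\le\frac{E\nu}{K\sqrt{2\pi}}.$$
Hence $\lambda\ge c\ln(1+K)-c'/K$, which is positive for large $K$.

### 4.3 Weak feedback

The bound $\phi(s)\ge c(1+K)^s$ gives $\kappa\lesssim1/K$ as $K\to0$.

For the converse, let $\Sigma=\sum_{i\le\nu}|Z_i|$. By (4), it has an exponential tail uniformly in $K$. During a cycle started with gap 1, the product $\prod(1+K|Z_i|)$ bounds $L$, and its increments bound the decreases of the gap. Thus
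$$L_t\le e^{K\Sigma},\qquad|M-1|\le e^{K\Sigma}-1\le K\Sigma e^{K\Sigma}.$$

Let $\bar a$ and $\bar b$ be the mean positions of the asks and of the bids. The difference $\bar g=\bar a-\bar b$ equals the gap at both ends of the cycle. Evaporation does not change it on average. An annihilation changes it by at most $L$. The deposition of an ask, when $n_A$ asks are present, changes it by $(a-\bar a+KgZ)/(n_A+1)$, and similarly for bids. Both $p$ and $E[Z;Z>-1/K]$ are $O(K^2)$, so
$$\Omega\bar g\le-\frac{\delta(\bar a-a)}{2(n_A+1)}+cK^2L.$$

With probability bounded below, the first deposition is an ask with $Z>1$. Then $n_A=2$ and $\bar a-a\ge K/2$ for a mean time of at least $1/(2\delta+2\eta)$. Dynkin's formula gives $EM-1\le-cK$ for small $K$. By Taylor's formula, for $s\ge2$,
$$\phi(s)\le1-csK+(sK)^2E[\Sigma^2e^{sK\Sigma}].$$
This is below 1 when $sK$ is a small enough constant. Hence $\kappa\ge c/K$ for small $K$, which completes the proof of Theorem 1. ∎

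## 5. Static properties

In this section and in sections 6.1 and 6.2, we assume $\lambda<0$.

### 5.1 Stationary state

Let $G_k$ be the lattice gap after $k$ cycles. This is a Markov chain on the positive integers, with transition operator $\mathcal T$. All its transitions have positive probability, since one can deposit an ask at any distance from the bid and evaporate the old one.

For $0<q<s_1$ and $\vartheta=\min(1,q)$, we have $|G^q-(gM)^q|\lesssim d^\vartheta z^{q-\vartheta}$. So (8) gives
$$E_g|G^q-(gM)^q|\lesssim g^{q-\gamma},\qquad\mathcal Tg^q=\phi(q)g^q+O(g^{q-\gamma}).\tag{10}$$
For $q<\kappa$, this is a geometric drift towards a finite set. By the standard drift criterion [15, ch. 14–15], the chain has an invariant law $\mu$ with finite moments of all orders $q<\kappa$. Also, the number $J$ of cycles between two visits to $G=1$ has an exponential tail.

We call the evolution between two such visits an *excursion*. Excursions are independent and identically distributed. Their duration $\Theta$ has an exponential tail, because $J$ has one and the cycle durations have uniform exponential tails.

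Every book leads to the two-order book with gap 1, so there is a unique stationary state. Averages in it are given by the regeneration formula
$$\langle F\rangle=\frac{EJ}{E\Theta}\sum_g\mu(g)\,E_g\int_0^\tau F_u\,du,\tag{11}$$
where $F_u$ is the observable $F$ evaluated on the path from time $u$ onwards.

### 5.2 Gap at the end of a cycle

We use two results of Goldie [14]. They assume $EM^\kappa=1$, $EM^\kappa\ln^+M<\infty$, and that $\ln M$ is not arithmetic. The first two conditions hold by section 4, and the third by (9).

**(G1)** (Theorem 2.3 and Lemma 9.4.) Let $\Xi,\Xi'\ge0$ have the same law, with $\Xi$ independent of $M$ and $E|\Xi'^\kappa-(M\Xi)^\kappa|<\infty$. Then
$$y^\kappa P(\Xi>y)\to\frac{E[\Xi'^\kappa-(M\Xi)^\kappa]}{\kappa\,E[M^\kappa\ln M]},$$
and the denominator is positive.

**(G2)** (Theorem 4.1.) Suppose that $E|U|^\kappa<\infty$ and that $U$ is not almost surely a constant multiple of $1-M$. The equation $W\overset{d}{=}U+MW$, with $W$ independent of $(M,U)$, has a unique solution in law, and $P(|W|>y)\sim cy^{-\kappa}$ with $c>0$.

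By (10), (G1) applies to $\Xi=G_0$ and $\Xi'=G_1$ when $G_0$ has law $\mu$. The numerator is the absolutely convergent sum
$$\chi=\sum_g\mu(g)(\mathcal Tg^\kappa-g^\kappa).$$
We must show that $\chi>0$.

Take $\gamma$ from (10) at the exponent $\kappa$. Put $q=\kappa-\gamma/2$ and $F=g^\kappa-g^q$. Then $\mathcal TF-F\sim(1-\phi(q))g^q$, which is positive for $g$ larger than some $R\ge1$.

The function $F_+=\max(F-R^\kappa,0)$ vanishes for $g\le R$. Since $\mathcal TF_+\ge\max(\mathcal TF-R^\kappa,0)$, we get $\mathcal TF_+\ge F_+$ everywhere, with strict inequality at $g=1$. The difference $g^\kappa-F_+=O(g^q)$ is $\mu$-integrable, so it contributes nothing to $\chi$. Hence $\chi=\sum_g\mu(g)(\mathcal TF_+-F_+)>0$, and
$$\mu(g>y)\sim c_\mu y^{-\kappa},\qquad c_\mu>0.\tag{12}$$

### 5.3 Gap and return distributions

Let $F$ be either the gap or $|r_t|$, with $t$ fixed. In both cases $E_xF^{s_1}\lesssim L^{s_1}$, because up to time $t$ all orders stay in an interval of length $L\prod(1+\xi_i)$. By (7),
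$$I(g,y):=E_g\int_0^\tau1(F_u>y)\,du\lesssim\min\{1,(g/y)^{s_1}\}.$$

Let $F^0$ be the same observable for the scale-free book started with gap 1, and put $I_0(v)=E\int_0^\tau1(vF_u^0>1)\,du$. Lemma 2, applied up to time $\tau+t$, shows that $I(g,y)\to I_0(v)$ when $y\to\infty$ and $g/y\to v>0$. This holds at every continuity point $v$ of the monotone function $I_0$.

By (12), the terms with $g\le\epsilon'y$ contribute $O(\epsilon'^{\,s_1-\kappa})$ to $y^\kappa\sum_g\mu(g)I(g,y)$. On $v>\epsilon'$, the law of $v=g/y$ multiplied by $y^\kappa$ converges weakly to $c_\mu\kappa v^{-\kappa-1}dv$. Letting $y\to\infty$ and then $\epsilon'\to0$ gives
$$y^\kappa\sum_g\mu(g)I(g,y)\to c_\mu\int_0^\infty I_0(v)\,\kappa v^{-\kappa-1}dv=c_\mu E\int_0^\tau(F_u^0)^\kappa\,du.$$
The limit is positive and finite. With (11), this proves Theorem 2(i).

## 6. Dynamical properties

### 6.1 Price change during an excursion

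Reflecting a cycle exchanges bids and asks. This preserves its law and its final gap, and changes the sign of $\Delta$. Given the gaps and the $|\Delta_k|$, the signs of the $\Delta_k$ are therefore independent and fair. The price change $Y$ over an excursion is symmetric, with characteristic function
$$\psi(\theta)=E\prod_{k\le J}\cos(\theta\Delta_k).$$
If $\kappa>2$, then $EY^2=EJ\sum_g\mu(g)E_g\Delta^2$ is positive, and finite by (7).

For $\kappa\le2$, put $\ell(\theta)=1$ if $\kappa<2$, and $\ell(\theta)=1+\ln^+(1/\theta)$ if $\kappa=2$.

**Lemma 5.** *If $\kappa\le2$, then $1-\psi(\theta)\sim c\,\theta^\kappa\ell(\theta)$ as $\theta\downarrow0$, with $c>0$.*

The proof uses the characteristic function of $W$ as an approximate eigenfunction. This idea comes from Guivarc'h and Le Page's work on affine recursions [16]; see also [17].

*Proof.* The pairs $(M,U)$ and $(M,-U)$ have the same law, and $U$ is not identically zero. So (G2) applies and $W$ is symmetric. Its characteristic function satisfies
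$$f(\theta)=E[\cos(\theta U)f(\theta M)].$$
By the standard relation between tails and characteristic functions [18], $1-f(\theta)\sim c_W\theta^\kappa\ell(\theta)$ as $\theta\downarrow0$, with $c_W>0$. Consequently $1-f(\theta)\lesssim\theta^\kappa\ell(\theta)$ for all $\theta>0$.

Define the error made in one lattice cycle,
$$\mathcal E_\theta(g)=E_g[\cos(\theta\Delta)f(\theta G)]-f(\theta g).$$
We sum the increments of $f(\theta G_k)\prod_{j\le k}\cos(\theta\Delta_j)$ over an excursion. Since $G_0=G_J=1$,
$$f(\theta)\big(\psi(\theta)-1\big)=E\sum_{k=0}^{J-1}\mathcal E_\theta(G_k)\prod_{j\le k}\cos(\theta\Delta_j).\tag{13}$$

For fixed $g$, we have $E_g[1-\cos\theta\Delta]=O(\theta^{\min(2,s_1)})=o(\theta^\kappa\ell(\theta))$. Dominated convergence then gives
$$\frac{\mathcal E_\theta(g)}{\theta^\kappa\ell(\theta)}\to-c_W(\mathcal Tg^\kappa-g^\kappa).$$

To pass to the limit in (13), we need a bound that is uniform in $\theta$. Put $\vartheta=\kappa/2\le1$. If $|u|,|v|\le z$ and $|u-v|\le d\le z$, then
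$$|\cos u-\cos v|\le\min(2,d,dz)\le2(d/z)^\vartheta\min(z^2,z^\vartheta).$$
We have $\min(z^2,z^\vartheta)\le z^\kappa$, and the tail of $W$ gives $E\min(|zW|^2,|zW|^\vartheta)\lesssim z^\kappa\ell(z)$. So both $|\cos u-\cos v|$ and $|f(u)-f(v)|$ are at most $c(d/z)^\vartheta z^\kappa\ell(z)$.

Now write $f(\theta g)=E[\cos(\theta gU)f(\theta gM)]$, and apply these bounds with $\theta d$ and $\theta z$, where $d$ and $z$ are those of section 3.4. Since $z\ge G\ge1$, we have $\ell(\theta z)\le\ell(\theta)$. By (8),
$$|\mathcal E_\theta(g)|\lesssim\theta^\kappa\ell(\theta)\,E_g[d^\vartheta z^{\kappa-\vartheta}]\lesssim\theta^\kappa\ell(\theta)\,g^{\kappa-\gamma}.$$
The sum $\sum_{k<J}G_k^{\kappa-\gamma}$ has finite mean. Dominated convergence in (13) gives $1-\psi(\theta)\sim c_W\chi\,EJ\,\theta^\kappa\ell(\theta)$, and $\chi>0$ by section 5.2. ∎

### 6.2 Hurst exponent

In the stationary state, let $S_k$ be the total price change over the first $k$ excursions that begin after time 0. By section 6.1,
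$$k\big(1-\psi(\theta/D_k)\big)\to c|\theta|^{\min(\kappa,2)}.$$
So $S_k/D_k$ converges to a non-degenerate symmetric stable law of index $\min(\kappa,2)$. By Skorokhod's theorem [19, Theorem 16.14], the rescaled random walk converges to the corresponding Lévy process.

Let $N_t$ be the number of excursions contained in $[0,t]$. Then $N_t/t\to1/E\Theta$ almost surely. The limit process has no fixed discontinuities, so the finite-dimensional laws of $S_{N_{ut}}/D_t$ converge too.

The difference $r_t-S_{N_t}$ comes from the excursions that contain the times 0 and $t$. Within an excursion, the price moves by at most $\Upsilon=\sum_{k\le J}\bar L_k$. For $q<q'<\kappa$,
$$\Upsilon\le J\Big(\sum_{k\le J}\bar L_k^{q'}\Big)^{1/q'},$$
and the inner sum has finite mean by (7). For the excursion containing a given time, the $q$-th moment of $\Upsilon$ is $E[\Theta\Upsilon^q]/E\Theta$, which is finite by Hölder's inequality. Thus $r_t-S_{N_t}$ has bounded moments of all orders $q<\kappa$. This proves the convergence in Theorem 2(ii).

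For the moments, let $0<q<q'<\min(\kappa,2)$. Lévy's inequality and the estimate on $\psi$ give, for $k\ge2$,
$$E\max_{j\le k}|S_j|^{q'}\le2E|S_k|^{q'}=c\int_0^\infty\frac{1-\psi(\theta)^k}{\theta^{1+q'}}\,d\theta\lesssim D_k^{q'}.$$
The number $N_t$ is at most the number of proposals in $[0,t]$, which is Poisson with mean $2\delta t$. So $P(N_t\ge(j-1)t)\lesssim e^{-j}$ for $t\ge2$. Splitting according to the integer part of $N_t/t$ and using Hölder's inequality,
$$E|S_{N_t}|^q\lesssim\sum_{j\ge1}D_{jt}^q\,e^{-j(1-q/q')}\lesssim D_t^q.$$
This holds for every $q<\min(\kappa,2)$, so $|r_t/D_t|^q$ is uniformly integrable for each such $q$. The moments converge, which completes Theorem 2(ii).

### 6.3 Unstable market

Let $\lambda>0$, and start from two orders with gap $g$. Couple each lattice cycle to a scale-free one, using fresh randomness each time. This gives independent copies $(M_k,\Pi_k)$ of $(M,\Pi)$. If $G_k>8$ and $\Pi_{k+1}\le G_k^{1/3}$, Lemma 2 gives
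$$\Big|\frac{G_{k+1}}{M_{k+1}G_k}-1\Big|\le2G_k^{-1/3}.$$

Almost surely, $k^{-1}\ln(M_1\cdots M_k)\to\lambda$ and $\ln\Pi_k=o(k)$. So there is a finite random $R$, with a law independent of $g$, such that for all $k\ge0$,
$$M_1\cdots M_k\ge e^{\lambda k/2}/R,\qquad\Pi_{k+1}\le Re^{\lambda k/6}.$$
Suppose that $g$ is large enough compared with $R$. By induction, $G_k\ge gM_1\cdots M_k/2$, Lemma 2 applies to every cycle, and the relative errors sum to at most $1/2$.

Then $k^{-1}\ln G_k\to\lambda$, and the cycles have their scale-free durations. During cycle $k+1$, the gap stays within a factor $2\Pi_{k+1}$ of $G_k$. Therefore $t^{-1}\ln g_t\to\lambda/E\tau$ with a probability that tends to 1 as $g\to\infty$.

From any initial book, $\tau$ is finite and the irreducible chain $G_k$ exceeds every level. The strong Markov property shows that the limit holds almost surely. This completes the proof of Theorem 2. ∎

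### 6.4 Role of the last order

The value of $\kappa$ may depend on our convention for the last order of a side. The infinite variance of the gap at strong feedback does not, as we now show for $K\ge3$ and $\eta\le\delta/4$.

Consider the two-event cycle of section 4.2 on the lattice, and require that no other clock rings during it. The convention is then never used. The crossing probability is at least $p>0.36$, and the final gap is at least $g(1+KZ)-1/2$. As $g\to\infty$, this cycle alone multiplies the mean of $g^2$ by a factor that is asymptotically at least
$$\frac\delta{\delta+\eta}\cdot\frac{\delta p+\eta}{2\delta+3\eta}\,E[(1+KZ)^2;Z>0]\ge\frac45\cdot\frac p2\cdot7.39>1.$$

The factor stays above 1 after discounting by $e^{-\beta t}$ with $\beta$ small. Repeating the cycle gives $\int_0^\infty e^{-\beta t}E_g[g_t^2]\,dt=\infty$ for large $g$.

This two-order book can be reached from any book with both sides occupied, so a stationary state gives it positive weight. A finite $\langle g^2\rangle$ would then bound $E_g[g_t^2]$ uniformly in time, which is impossible. No rule for empty sides can therefore give a stationary gap with finite variance at these parameters.

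## 7. Conclusions

A single exponent, defined by one cycle of the scale-free book, governs both the tails and the long-time price of the Challet–Stinchcombe model. It does not depend on $C$. Weak feedback gives power tails together with the diffusive price reported in [3]. Stronger feedback gives a stationary market with $H=1/\kappa>1/2$, and very strong feedback makes the gap grow exponentially. Neither strategies nor varying rates are needed for over-diffusion.

This over-diffusion comes from rare large gaps rather than from trends, and the returns then have infinite variance. It is thus different from the transient over-diffusion of real prices discussed in [5,6]. Our results are also asymptotic: when $\delta/\eta$ is large, the limiting regime may set in only at very long times.

We have not proved that $\kappa$ is monotone in $K$. The marginal case $\lambda=0$ and the short-time exponent $1/4$ are not treated here.
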